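\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,mathtools}

\newcommand\BZ{{\mathbb Z}}
\newcommand\depth{\operatorname{depth}}
\newcommand\codim{\operatorname{codim}}
\newcommand\rank{\operatorname{rank}}
\newcommand\ext{\operatorname{Ext}}
\newcommand\tor{\operatorname{Tor}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Coker{\operatorname{Coker}}
\newcommand\tr{\operatorname{tr}}
\newcommand\st{\operatorname{st}}
\newcommand\id{\operatorname{id}}
\newcommand\HH{\operatorname{H}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fn{{\mathfrak n}}
\newcommand\ma{{\mathcal A}}
\newcommand\mb{{\mathcal B}}
\newcommand\md{{\mathcal D}}
\newcommand\me{{\mathcal E}}
\newcommand\mh{{\mathcal H}}
\newcommand\mm{{\mathcal M}}
\newcommand\ms{{\mathcal S}}
\newcommand\mt{{\mathcal T}}
\newcommand\mv{{\mathcal V}}
\newcommand\mw{{\mathcal W}}
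\newcommand{\lra}{\longrightarrow}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\xra}{\xrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\numberwithin{equation}{section}

\begin{document}
\title[Trivial extensions and stable cohomology]{Trivial extensions and the stable cohomology of commutative local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a non-regular commutative Noetherian local ring with residue field $k$. Ferraro proved that the stable cohomology algebra $\wh\ext_R(k,k)$ is the trivial extension of $\ext_R(k,k)$ by a shift of its $k$-dual when $R$ is Gorenstein and the algebra $\ext_R(k,k)$ has depth at least two. We prove this for all Gorenstein rings except hypersurfaces, where it is false. This answers a question of Avramov and Veliche. For arbitrary $R$ we show that absolute cohomology splits off stable cohomology if and only if no syzygy of $k$ is a direct summand of another one, and that the complement is then a nilpotent ideal. Its square is zero if bounded cohomology has no nonzero free right submodule. In general, however, it can contain the reduced cohomology ring of any finite connected simplicial complex.
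\end{abstract}

\maketitle

\section*{Introduction}
Stable cohomology assigns to modules $M$ and $N$ over a ring $R$ a $\BZ$-graded group $\wh\ext_R(M,N)$, together with a natural map $\iota\colon\ext_R(M,N)\to\wh\ext_R(M,N)$. The construction is due to Vogel and was published by Goichot \cite{goichot}; over the group ring of a finite group it recovers Tate cohomology. Its systematic study over commutative rings began with the work of Avramov and Veliche \cite{AV}.

Let $(R,\fm,k)$ be a commutative Noetherian local ring that is not regular, and consider the graded algebras $\me=\ext_R(k,k)$ and $\ms=\wh\ext_R(k,k)$. By a theorem of Martsinkovsky \cite{mart} the map $\iota$ embeds $\me$ into $\ms$. The cokernel is a shift $\Sigma\mb$ of the bounded cohomology $\mb=\ov\ext_R(k,k)$. Avramov and Veliche proved that $\depth\me\geq2$ implies $\ms=\me\oplus\mt$, where $\mt$ is the torsion of the left $\me$-module $\ms$, and that $\mt^2=0$ if in addition $R$ is Gorenstein. Ferraro determined the bimodule structure of $\mb$, and deduced in \cite[Theorem 5.2]{ferraro} an isomorphism of graded algebras
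\begin{equation}\label{intro}
\ms\cong\me\ltimes\Sigma^{1-d}\me^\vee\tag{$\dagger$}
\end{equation}
for every Gorenstein ring of dimension $d$ with $\depth\me\geq2$. A depth two hypothesis also appears in the related theorems of Benson and Carlson \cite{BC} and of Bergh, Jorgensen and Oppermann \cite{BJO} on products in negative degrees. However, some Gorenstein rings of codimension at least two have $\depth\me=1$. Whether $\me$ splits off $\ms$ for all Gorenstein rings of codimension at least two was left open in the introduction of \cite{AV}.

Our main result, Theorem \ref{gorenstein}, is that \emph{for a Gorenstein ring the isomorphism \eqref{intro} holds if and only if $R$ is not a hypersurface}. We obtain it from results that apply to all local rings, and which settle the splitting problem in that generality.

In Section 1 we fix notation and prove that $\mt$ is always a nilpotent ideal. In Section 2 we introduce our main tool, an action of $\tor^R(k,k)$ on $\me$, $\mb$ and $\ms$ with respect to which the homotopy Lie algebra $\pi(R)$ satisfies a Leibniz rule. On $\mb$ this is a reformulation of Ferraro's construction. What we add is the use of the action on $\ms$ itself, where it gives control over the extension of $\Sigma\mb$ by $\me$.

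In Section 3 we show that the only obstruction to splitting is an element of $\pi(R)$ with a right inverse in $\ms$. It follows, in Theorem \ref{splitting}, that \emph{$\iota$ splits, as a map of algebras or of left $\me$-modules, if and only if no syzygy of $k$ is a direct summand of another syzygy of $k$}. Thus the rings without a splitting are exactly the ones studied, for other reasons, by Cuong and Kobayashi \cite{CK}. They include all Golod rings; non-splitting was proved in \cite{AV} for a subclass of these.

In Section 4 we prove that $\ms\cong\me\ltimes\Sigma\mb$ whenever $R$ is not a hypersurface and the right $\me$-module $\mb$ has no nonzero free submodule. The condition on $\mb$ holds if $R$ has an embedded deformation, or if its Bass numbers have a smaller exponential growth rate than the Betti numbers of $k$. In Section 5 we deduce the main result, and exhibit a Gorenstein ring with $\depth\me=1$ to which it applies.

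One may then ask whether $\ms$ is a trivial extension whenever $\iota$ splits. The last section gives a negative answer: for every $n$ there is an Artinian Koszul algebra with $\depth\me\geq2$ and $\mt^n\neq0$. So, of the two hypotheses in Ferraro's theorem, the one on depth serves only to exclude hypersurfaces, while the Gorenstein hypothesis cannot simply be deleted, even after replacing $\Sigma^{1-d}\me^\vee$ by $\Sigma\mb$.

\section{Stable cohomology and its torsion ideal}
Throughout the paper $(R,\fm,k)$ is a commutative Noetherian local ring that is \emph{not regular}. A hypersurface is a complete intersection of codimension one. Elements, submodules and maps of graded objects are homogeneous. We set $\mm_n=\mm^{-n}$ and write $|x|$ for the upper degree of $x$. If $\mm$ is a graded bimodule, then $\Sigma^s\mm$ consists of the elements $\varsigma^sx$ of degree $|x|-s$, with $a(\varsigma^sx)b=(-1)^{s|a|}\varsigma^s(axb)$.

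Let $\varepsilon\colon F\to k$ be the acyclic closure of $k$. It is a graded-commutative DG algebra with $F_0=R$, and a minimal free resolution of $k$; see \cite[6.3]{infinite}. The syzygies of $k$ are the modules $\Omega^ik=\Coker\partial_{i+1}$, for $i\geq0$. The DG algebra $\End_R(F)$ has differential $\delta(\alpha)=\partial\alpha-(-1)^{|\alpha|}\alpha\partial$, and its cycles are called chain maps. A map is \emph{bounded} if it vanishes on $F_i$ for $i\gg0$. The bounded maps form a DG ideal $\ov\End_R(F)$, and we set
\[
\me=\HH(\End_R(F)),\qquad \mb=\HH(\ov\End_R(F)),\qquad \ms=\HH\big(\End_R(F)/\ov\End_R(F)\big).
\]
These are the absolute, the bounded and the stable cohomology of the pair $(k,k)$. The assignment $[\gamma]\mapsto\varepsilon\gamma$ identifies $\me^n$ with $\Hom_R(F_n,k)$. We use the following known facts.

\begin{chunk}\label{lie}
The algebra $\me$ is the universal enveloping algebra of a graded Lie algebra $\pi=\pi(R)\subseteq\me^{\geq1}$, each element of which is the class of a chain derivation of $F$; see \cite[Theorem 10.2.1]{infinite}. We use the same letter for such a derivation and its class. By the Poincar\'e--Birkhoff--Witt theorem, a nonzero element of $\pi$ of even degree is neither a left nor a right zero-divisor in $\me$.
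\end{chunk}

\begin{chunk}\label{deviations}
Since $R$ is not regular, $\pi^2\neq0$. If $R$ is not a complete intersection, then $\pi^n\neq0$ for every $n\geq1$, by Halperin \cite{halperin}; see also \cite[7.3]{infinite}.
\end{chunk}

\begin{chunk}\label{sequence}
By \cite{mart}, or \cite[5.1.8]{AV}, there is an exact sequence
\[
0\lra\me\xra{\ \iota\ }\ms\xra{\ \eth\ }\mb\lra0,
\]
where $\eth[\alpha]=[\delta(\alpha)]$. The map $\eth$ has degree one, and $\varsigma\eth\colon\ms\to\Sigma\mb$ is a morphism of $\me$-bimodules. We identify $\me$ with the subalgebra $\iota(\me)$ of $\ms$.
\end{chunk}

\begin{definition}
The \emph{torsion} of $\ms$ and the \emph{depth} of $\me$ are
\[
\mt=\{s\in\ms\mid\me^{\geq j}s=0\text{ for some }j\},\qquad\depth\me=\inf\{n\mid\ext^n_\me(k,\me)\neq0\}.
\]
\end{definition}

\begin{chunk}\label{depthtwo}
One always has $\depth\me\geq1$, since $\pi^2$ contains a non-zero-divisor. If $\depth\me\geq2$, then $\ms=\me\oplus\mt$ by \cite[7.2]{AV}. By \cite[8.3]{AV} this applies to all complete intersections of codimension at least two.
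\end{chunk}

\begin{lemma}\label{torsion}
Let $s=[\alpha]$ be an element of $\ms$. Then $\me^{\geq j}s\subseteq\me$ for some $j\geq1$, and $s$ lies in $\mt$ if and only if $\alpha(F_i)\subseteq\fm F$ for $i\gg0$. Furthermore, $\mt$ is a two-sided ideal of $\ms$ and $\me\cap\mt=0$.
\end{lemma}

\begin{proof}
The map $\delta(\alpha)$ is bounded, so its image lies in $F_{<j}$ for some $j\geq1$. If $\gamma$ is a chain map of degree $n\geq j$, then $\gamma\delta(\alpha)=0$. Hence $\gamma\alpha$ is a chain map, and $[\gamma]s$ is the element of $\me$ corresponding to $\varepsilon\gamma\alpha$. As $\gamma$ varies, $\varepsilon\gamma$ runs through $\Hom_R(F_n,k)$. Thus $\me^ns=0$ if and only if $\alpha(F_{n+|s|})\subseteq\fm F_n$.

The condition on $\alpha$ is preserved by composition with any map on either side, so $\mt$ is an ideal. It meets $\me$ trivially because $\pi^2$ contains a non-zero-divisor of $\me$.
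\end{proof}

\begin{proposition}\label{nilpotent}
The ideal $\mt$ is nilpotent.
\end{proposition}

\begin{proof}
The variables in $F_1$ generate the Koszul complex $K\subseteq F$ on a minimal generating set of $\fm$. Choose $N\gg0$ so that the DG ideal $J=\bigoplus_i\fm^{N-i}K_i$ of $K$ is exact; this is possible by a result of Serre, see \cite[Lemma 4.1.6]{infinite}. The $K$-module $F$ has a basis of monomials in the remaining variables. Those of homological degree at most $p$ span a DG $K$-submodule $F^{(p)}$, and $JF^{(p)}/JF^{(p-1)}$ is a finite direct sum of shifts of $J$. Thus $JF$ is the increasing union of the bounded exact complexes $JF^{(p)}$.

It follows that $\Hom_R(F,JF)$ is exact. So is its subcomplex of bounded maps $\ov\Hom_R(F,JF)=\bigcup_p\Hom_R(F,JF^{(p)})$, and hence so is the quotient $X$ of these two complexes. By Lemma \ref{torsion} every element of $\mt$ has a representative with image in $\fm F$. A product of $N$ such elements is represented by a map with image in $\fm^NF\subseteq JF$, so it comes from $\HH(X)=0$.
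\end{proof}

\section{An action of $\tor^R(k,k)$ on stable cohomology}
Set
\[
\mh=\tor^R(k,k)=\HH(F\otimes_RF)\quad\text{and}\quad\mv=\ext_R(k,R)=\HH(\Hom_R(F,R)).
\]
As in \cite[Section 4]{ferraro}, we regard $\mh$ as an $\me$-bimodule, with actions induced by
\[
\gamma(a\otimes b)=\gamma(a)\otimes b\quad\text{and}\quad(a\otimes b)\theta=-(-1)^{|\theta||b|}a\otimes\theta(b),
\]
for $[\gamma]\in\me$ and $\theta\in\pi$. Let $\lambda_a\in\End_R(F)$ denote left multiplication by $a\in F$. For $\alpha\in\End_R(F)$ define
\begin{equation}\label{action}
(a\otimes b)*\alpha=(-1)^{|b||\alpha|}\lambda_a\,\alpha\,\lambda_b.
\end{equation}
Since $\lambda\colon F\to\End_R(F)$ is a morphism of DG algebras, this is a morphism of complexes $(F\otimes_RF)\otimes_R\End_R(F)\to\End_R(F)$. If $\alpha$ is bounded, then so is $(a\otimes b)*\alpha$. We therefore get $k$-bilinear products $z*x$, for $z\in\mh$ and $x$ in any one of $\me$, $\mb$, $\ms$. They satisfy
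\[
1*x=x,\qquad\iota(z*x)=z*\iota(x),\qquad\eth(z*x)=(-1)^{|z|}z*\eth(x),
\]
and Lemma \ref{torsion} gives $\mh*\mt\subseteq\mt$.

\begin{lemma}\label{leibniz}
For $\theta\in\pi$, $z\in\mh$ and $x$ in $\me$, $\mb$ or $\ms$, one has
\begin{align}
\theta(z*x)&=(\theta z)*x+(-1)^{|\theta||z|}z*(\theta x),\label{left}\\
(z*x)\theta&=z*(x\theta)+(-1)^{|\theta||x|}(z\theta)*x.\label{right}
\end{align}
\end{lemma}

\begin{proof}
A derivation $\theta$ satisfies $\theta\lambda_a=\lambda_{\theta(a)}+(-1)^{|\theta||a|}\lambda_a\theta$ for all $a\in F$. For $z=a\otimes b$ this gives
\begin{align*}
\theta(z*\alpha)&=(-1)^{|b||\alpha|}\big(\lambda_{\theta(a)}\alpha\lambda_b+(-1)^{|\theta||a|}\lambda_a\theta\alpha\lambda_b\big)\\
&=(\theta z)*\alpha+(-1)^{|\theta||z|}z*(\theta\alpha),\\
(z*\alpha)\theta&=(-1)^{|b||\alpha|+|\theta||b|}\big(\lambda_a\alpha\theta\lambda_b-\lambda_a\alpha\lambda_{\theta(b)}\big)\\
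&=z*(\alpha\theta)+(-1)^{|\theta||\alpha|}(z\theta)*\alpha.
\end{align*}
Now pass to homology.
\end{proof}

\begin{lemma}\label{perfect}
For each $n\geq0$ the following pairings are perfect:
\[
\me^n\times\mh_n\to\mh_0=k,\quad(x,z)\mapsto xz;\qquad\quad\mh_n\times\me^n\to\me^0=k,\quad(z,x)\mapsto z*x.
\]
\end{lemma}

\begin{proof}
For $x=[\gamma]$ and $z=[\sum_ia_i\otimes b_i]$ their values are $\sum_i\varepsilon\gamma(a_i)\,\varepsilon(b_i)$ and $(-1)^n\sum_i\varepsilon(a_i)\,\varepsilon\gamma(b_i)$. Each of the quasi-isomorphisms $F\otimes\varepsilon$ and $\varepsilon\otimes F$ identifies $\mh_n$ with $F_n/\fm F_n$. So, up to sign, each pairing is evaluation of $\Hom_R(F_n,k)$ on $F_n/\fm F_n$.
\end{proof}

The inclusion $R=F_0\subseteq F$ makes $\Hom_R(F,R)$ a subcomplex of $\ov\End_R(F)$, and induces a right $\me$-linear map $\mv\to\mb$ whose image is annihilated by $\me^{\geq1}$ on the left. The first assertion of the next lemma is \cite[Corollary 3.5]{ferraro} in our notation, and we recall its proof. It allows us to identify $\mv$ with its image in $\mb$.

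\begin{lemma}\label{bounded}
The map $\mh\otimes_k\mv\to\mb$ given by $z\otimes v\mapsto z*v$ is bijective. For every nonzero $\chi\in\pi^2$ one has $\chi\mb=\mb$.
\end{lemma}

\begin{proof}
For a DG $F$-module $M$, the rule $(a\otimes b)\otimes m\mapsto a\otimes bm$ induces a natural map $\kappa_M\colon\mh\otimes_k\HH(M)\to\HH(F\otimes_RM)$. Take $M=\Hom_R(F,R)$, with $b\varphi=(-1)^{|b||\varphi|}\varphi\lambda_b$. Since each $F_i$ is finite free, $a\otimes\varphi\mapsto\lambda_a\varphi$ is an isomorphism $F\otimes_RM\to\ov\End_R(F)$, and it turns $\kappa_M$ into the map in the statement.

Let $I$ be a minimal injective resolution of $R$. There are quasi-isomorphisms of DG $F$-modules $M\to\Hom_R(F,I)\leftarrow\Hom_R(k,I)$, and $F\otimes_R-$ preserves them. We may thus replace $M$ by $\Hom_R(k,I)$. This complex has zero differential and $F$ acts on it through $\varepsilon$, so $\kappa_M=\HH(F\otimes\varepsilon)\otimes_kM$ is bijective.

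By \eqref{left} one has $\chi(z*v)=(\chi z)*v$. By Lemma \ref{perfect} the map $\chi\colon\mh_{n+2}\to\mh_n$ is the transpose of right multiplication by $\chi$ on $\me^n$. The latter is injective by \ref{lie}, so $\chi\mh=\mh$ and $\chi\mb=\mb$.
\end{proof}

\section{Splitting and direct summands of syzygies}
The next proposition is the key step of the paper. An element of $\mh$ can move any nonzero element of $\me$ to $1$, and by \eqref{left} it commutes, up to sign, with all elements of $\pi$ of sufficiently large degree. We use this to turn a non-torsion class of negative degree into a right inverse of an element of $\pi$.

\begin{proposition}\label{key}
If $\ms\neq\me\oplus\mt$, then there exist $\theta\in\pi$ and $u\in\ms$ with $\theta u=1$. If moreover $R$ is not a hypersurface, then $u$ can be chosen so that $\eth(u)\in\mb$ has zero right annihilator in $\me$.
\end{proposition}

\begin{proof}
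If $R$ is a hypersurface, then by \cite{tate} one has $F=K\langle y\rangle$, where $K$ is the Koszul complex and $y\in F_2$ is a divided powers variable. Define $K$-linear maps by $\theta(y^{(i)})=y^{(i-1)}$, with $y^{(-1)}=0$, and $\alpha(y^{(i)})=y^{(i+1)}$. Then $\theta$ is a chain derivation with class in $\pi^2$, and $\theta\alpha=\id$. It follows that the image of $\delta(\alpha)$ lies in $\Ker\theta=K$. Hence $\delta(\alpha)$ is bounded, and we take $u=[\alpha]$.

Assume that $R$ is not a hypersurface. By \ref{depthtwo} it is not a complete intersection, so $\pi^n\neq0$ for all $n\geq1$.

\emph{Step 1. There is an $s\in\ms\smallsetminus\mt$ with $|s|\leq-3$.} Suppose not. Let $x\in\ms$, and fix a nonzero $\chi\in\pi^2$. By Lemma \ref{bounded} and \ref{sequence}, for every $i$ there is an $x_i\in\ms$ of degree $|x|-2i$ with $x-\chi^ix_i\in\me$. For large $i$ the element $x_i$ lies in $\mt$, and hence so does $\chi^ix_i$. Thus $\ms=\me+\mt$. The sum is direct by Lemma \ref{torsion}, contrary to the hypothesis.

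Fix such an $s$, and an integer $j\geq1$ with $\me^{\geq j}s\subseteq\me$.

\emph{Step 2. One has $\pi^{\geq j+2}s\neq0$.} As $\pi^{\geq j+2}$ is an ideal of the Lie algebra $\pi$, the elements $x\in\ms$ with $\pi^{\geq j+2}x=0$ form a left $\me$-submodule. If it contained $s$, it would contain $\me^{\geq j}s$, which is a nonzero subspace of $\me$. This is impossible, because $\pi^{\geq j+2}$ has a nonzero element of even degree, and that element is not a zero-divisor in $\me$.

\emph{Step 3. Construction of $u$.} Choose $n\geq j+2$ and $\theta\in\pi^n$ with $\theta s\neq0$. Then $\theta s\in\me^m$, where $m=n+|s|$ satisfies $0\leq m\leq n-3$. By Lemma \ref{perfect} there is a $z\in\mh_m$ with $z*(\theta s)=1$. Set $u=(-1)^{mn}z*s$. Since $\theta z\in\mh_{m-n}=0$, formula \eqref{left} yields
\[
\theta u=z*(\theta s)=1.
\]
Let $p$ be the even one of the numbers $n-1$ and $n-2$, and choose a nonzero $\zeta\in\pi^p$. From $p>m$ we get $\zeta z=0$, and from $p\geq j$ we get $\zeta s\in\me$. Therefore \eqref{left} yields
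\[
\zeta u=(-1)^{mn}z*(\zeta s)\in\me^{p-n}=0.
\]

Finally, let $c\in\me$ satisfy $\eth(u)c=0$. Then $uc$ lies in $\me$, and $\zeta(uc)=0$. As $\zeta$ is not a zero-divisor in $\me$, we get $uc=0$, whence $c=\theta uc=0$.
\end{proof}

\begin{theorem}\label{splitting}
For a non-regular local ring $R$ the following are equivalent:
\begin{enumerate}
\item[1)] $\ms=\me\oplus\mt$;
\item[2)] $\iota$ has a left inverse that is a morphism of graded $k$-algebras;
\item[3)] $\iota$ has a left inverse that is a morphism of graded left $\me$-modules;
\item[4)] no homogeneous element of $\pi(R)$ has a right inverse in $\ms$;
\item[5)] every element of $\ms$ of negative degree is nilpotent;
\item[6)] for all $i\neq j$, the module $\Omega^ik$ is not isomorphic to a direct summand of $\Omega^jk$.
\end{enumerate}
When they hold, $\mt$ is a nilpotent ideal that is isomorphic to $\Sigma\mb$ as an $\me$-bimodule.
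\end{theorem}

\begin{proof}
$1)\Rightarrow2)$ holds because $\mt$ is an ideal, and $2)\Rightarrow3)$ is clear.

$3)\Rightarrow4)$ Let $r$ be a left inverse as in 3). If $\theta u=1$ with $\theta\in\pi$, then $|u|<0$, so $r(u)=0$. This contradicts $1=r(\theta u)=\theta r(u)$.

$4)\Rightarrow1)$ is contained in Proposition \ref{key}.

$1)\Rightarrow5)$ follows from Proposition \ref{nilpotent}, since 1) gives $\ms^{<0}\subseteq\mt$.

$5)\Rightarrow6)$ Suppose that the identity of $\Omega^ik$ factors through $\Omega^jk$, with $i\neq j$. Lift the two factors to chain maps $\alpha\colon F_{\geq i}\to F_{\geq j}$ and $\beta\colon F_{\geq j}\to F_{\geq i}$, of degrees $i-j$ and $j-i$. Then $\beta\alpha$ is homotopic to the identity. Extending the maps by zero, we get classes in $\ms$ with $[\beta][\alpha]=1$. Since $[\beta]^n[\alpha]^n=1$ for all $n$, neither class is nilpotent, and one of them has negative degree.

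$6)\Rightarrow4)$ Suppose that $\theta[\alpha]=1$ with $\theta\in\pi^n$. There is a map $h$ such that $\delta(\alpha)$ and $\theta\alpha-\id-\delta(h)$ vanish on $F_{\geq i}$ for some $i$. Thus $\alpha$ and $\theta$ induce homomorphisms $\Omega^ik\to\Omega^{i+n}k\to\Omega^ik$. As $F$ is minimal, their composition is the identity modulo $\fm$. It is therefore surjective, and hence bijective.

The last assertion follows from \ref{sequence} and Proposition \ref{nilpotent}.
\end{proof}

The rings that fail condition 6) are the subject of \cite{CK}. They include Golod rings, by \cite{CDEKPU}, as well as Burch rings and nontrivial fiber products over $k$; see \cite[Section 2]{CK}. The theorem and \ref{depthtwo} give the following.

\begin{corollary}
If some syzygy of $k$ is a direct summand of another one, then $\iota$ does not split as a map of left $\me$-modules, and $\depth\me=1$. In particular, this holds when $R$ is Golod, Burch, or a nontrivial fiber product over $k$.\qed
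\end{corollary}

\section{Trivial extensions}
\begin{definition}
For a graded $\me$-bimodule $\mm$, the \emph{trivial extension} $\me\ltimes\mm$ is the graded algebra $\me\oplus\mm$ with product $(a,x)(b,y)=(ab,ay+xb)$.
\end{definition}

We first observe that if $\ms$ is a trivial extension of $\me$ in any way, then it is one in a canonical way.

\begin{proposition}\label{canonical}
The following conditions are equivalent:
\begin{enumerate}
\item[1)] $\ms\cong\me\ltimes\mm$ as graded algebras, for some graded bimodule $\mm$;
\item[2)] $\ms^{<0}\cdot\ms^{<0}=0$;
\item[3)] $\ms=\me\oplus\mt$ and $\mt^2=0$.
\end{enumerate}
When they hold, there is an isomorphism $\ms\cong\me\ltimes\Sigma\mb$ that is the identity on $\me$.
\end{proposition}

\begin{proof}
$1)\Rightarrow2)$ holds because $\me^{<0}=0$. By \ref{sequence}, condition 3) implies the last assertion, and hence 1).

$2)\Rightarrow3)$ Theorem \ref{splitting} gives $\ms=\me\oplus\mt$ and $\mt\cong\Sigma\mb$. So $\chi\mt=\mt$ for a nonzero $\chi\in\pi^2$, by Lemma \ref{bounded}. Given $t,t'\in\mt$, write $t'=\chi^is'$ with $|s'|<0$, and then $t=\chi^js$ with $|s|+2i<0$. We get $tt'=\chi^j(s\chi^i)s'=0$.
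\end{proof}

\begin{chunk}\label{socle}
Assume that $\ms=\me\oplus\mt$, so that $\eth$ maps $\mt$ bijectively onto $\mb$, and set
\[
\mw=\{w\in\mt\mid\eth(w)\in\mv\}.
\]
This is a right $\me$-submodule of $\mt$ with $\me^{\geq1}\mw=0$. Since $\mh*\mt\subseteq\mt$, Lemma \ref{bounded} shows that $z\otimes w\mapsto z*w$ is a bijection $\mh\otimes_k\mw\to\mt$. As $\pi$ generates $\me$, formula \eqref{left} gives
\begin{equation}\label{leftW}
a(z*w)=(az)*w\quad\text{for all }a\in\me,\ z\in\mh,\ w\in\mw.
\end{equation}
\end{chunk}

\begin{proposition}\label{square}
If $\ms=\me\oplus\mt$ and $\mt^2\neq0$, then the right $\me$-module $\mb$ has a nonzero free direct summand.
\end{proposition}

\begin{proof}
By \ref{socle} there are an element $w_0\in\mw$ and a homogeneous $k$-linear form $\ell$ on $\ms$ that does not vanish on $\mt\cdot(\mh*w_0)$. Let $\tr\colon\mh\to\mh_0=k$ be the projection. By Lemma \ref{perfect}, for each $t\in\mt$ there is a unique $f(t)\in\me$ with
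\[
\tr(f(t)z)=\ell\big(t\cdot(z*w_0)\big)\quad\text{for all }z\in\mh.
\]
The map $f\colon\mt\to\me$ is homogeneous and nonzero. For $a\in\me$, formula \eqref{leftW} gives $\tr(f(ta)z)=\tr(f(t)az)$, so $f$ is right $\me$-linear.

Let $m$ be the least integer with $f(\mh_m*\mw)\neq0$. Choose $y\in\mh_m$ so that the map $g\colon\mw\to\me$ given by $g(w)=f(y*w)$ is nonzero. For $\theta\in\pi$, formula \eqref{right} and the choice of $m$ yield
\[
g(w)\theta=f\big((y*w)\theta\big)=g(w\theta)\pm f\big((y\theta)*w\big)=g(w\theta).
\]
Using \ref{socle}, define a $k$-linear map $G\colon\mt\to\me$ by $G(z*w)=(-1)^{|z||g|}z*g(w)$. Applying \eqref{right}, first in $\ms$ and then in $\me$, we obtain
\begin{align*}
G\big((z*w)\theta\big)&=(-1)^{|z||g|}\Big(z*(g(w)\theta)+(-1)^{|\theta|(|w|+|g|)}(z\theta)*g(w)\Big)\\
&=G(z*w)\,\theta.
\end{align*}
Thus $G$ is right $\me$-linear. Since $g\neq0$, Lemma \ref{perfect} shows that the image of $G$ contains $1$. Hence $G$ is a split surjection, and it remains to recall that $\mt\cong\Sigma\mb$.
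\end{proof}

\begin{theorem}\label{trivial}
Assume that $R$ is not a hypersurface, and that every homogeneous element of $\mb$ has nonzero right annihilator in $\me$. Then $\ms=\me\oplus\mt$ and $\mt^2=0$, so there is an isomorphism of graded algebras
\[
\ms\cong\me\ltimes\Sigma\mb.
\]
\end{theorem}

\begin{proof}
Proposition \ref{key} gives $\ms=\me\oplus\mt$, Proposition \ref{square} gives $\mt^2=0$, and Proposition \ref{canonical} gives the isomorphism.
\end{proof}

Let $\beta_n=\rank_k\me^n$ be the Betti numbers of $k$, and $\mu^n=\rank_k\mv^n$ the Bass numbers of $R$.

\begin{corollary}
If $R$ is not a hypersurface, then $\ms\cong\me\ltimes\Sigma\mb$ in each of the following cases:
\begin{enumerate}
\item[1)] $\limsup_n\sqrt[n]{\mu^n}<\limsup_n\sqrt[n]{\beta_n}$;
\item[2)] $R=Q/(f)$ for a Noetherian local ring $(Q,\fn)$ and a non-zero-divisor $f\in\fn^2$.
\end{enumerate}
\end{corollary}

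\begin{proof}
Let $b\in\mb^r$. We check that its right annihilator is nonzero.

1) For some $m$ the element $b$ lies in $\mh_{\leq m}*\mv$, which is a right submodule of $\mb$ by \eqref{right}. If $b$ had zero annihilator, we would get $\beta_n\leq\sum_{i=0}^m\beta_i\,\mu^{n+r+i}$ for all $n$, contrary to the hypothesis.

2) By \cite[Theorem 4.1]{AV}, the class $\vartheta\in\me^2$ of the Eisenbud operator of $f$ commutes with every element of $\mb$. Lemma \ref{torsion} and \ref{sequence} give $\me^{\geq j}b=0$ for some $j$, so $b\vartheta^j=\vartheta^jb=0$. Since $f\in\fn^2$, a minimal resolution of $k$ over $R$ is obtained by tensoring the acyclic closure over $Q$ with $R$ and adjoining one variable $y$ of homological degree two; see \cite[Theorem 4]{tate}. On this resolution the Eisenbud operator is, up to sign, the surjective map $y^{(i)}\mapsto y^{(i-1)}$. Hence $\vartheta^j\neq0$.
\end{proof}

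\section{Gorenstein rings}
We write $\me^\vee$ for the graded $k$-dual of $\me$, with its usual bimodule structure:
\[
(a\varphi b)(c)=(-1)^{|a|(|\varphi|+|b|+|c|)}\varphi(bca).
\]

\begin{theorem}\label{gorenstein}
Let $R$ be a non-regular Gorenstein local ring of dimension $d$. If $\codim R\geq2$, then $\ms=\me\oplus\mt$ and there is an isomorphism of graded algebras
\[
\ms\cong\me\ltimes\Sigma^{1-d}\me^\vee
\]
that is the identity on $\me$. If $\codim R=1$, then $\ms$ is not a trivial extension of $\me$.
\end{theorem}

\begin{proof}
If $\codim R=1$, then $R$ is a hypersurface. The first paragraph of the proof of Proposition \ref{key} produces $\theta\in\pi^2$ and $u\in\ms^{-2}$ with $\theta u=1$. Then $u^2\neq0$, and Proposition \ref{canonical} applies.

Assume $\codim R\geq2$. As $R$ is Gorenstein, $\mv=\mv^d$ has rank one, so Lemma \ref{bounded} gives $\mb^{>d}=0$. On the other hand, $\me^n\neq0$ for all $n\geq0$. Thus Theorem \ref{trivial} applies, and yields $\ms=\me\oplus\mt$ with $\mt^2=0$.

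It remains to identify the bimodule $\mt\cong\Sigma\mb$. This is done in \cite[Sections 4 and 5]{ferraro}; we check it with our conventions. The module $\mw$ of \ref{socle} is spanned by a single element $w$ of degree $d-1$, so $w\,\me^{\geq1}=0$. By \eqref{leftW} and \eqref{right}, the bijection
\[
\Sigma^{1-d}\mh\lra\mt,\qquad\varsigma^{1-d}z\mapsto(-1)^{|z||w|}z*w,
\]
is a morphism of bimodules. Next, for $\theta\in\pi^n$ and $z\in\mh_n$ one has $z*1\in\me^{-n}=0$. Lemma \ref{leibniz}, with $x=1$, then gives the following equalities in $k$:
\[
\theta z=-(-1)^nz*\theta=(-1)^nz\theta.
\]
Since $\pi$ generates $\me$, it follows that the projection $\tr\colon\mh\to k$ satisfies $\tr(az)=(-1)^{|a||z|}\tr(za)$ for all $a\in\me$ and $z\in\mh$. Therefore $z\mapsto(c\mapsto\tr(zc))$ is a morphism of bimodules $\mh\to\me^\vee$, and it is bijective by Lemma \ref{perfect}.
\end{proof}

\begin{remark}
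Cuong and Kobayashi \cite[Section 2]{CK} prove that a Gorenstein ring fails condition 6) of Theorem \ref{splitting} only if it is a hypersurface. Together with that theorem, this gives a second route to the decomposition $\ms=\me\oplus\mt$.
\end{remark}

Gorenstein rings with $\depth\me=1$ are already mentioned in \cite{AV}. To make it plain that Theorem \ref{gorenstein} covers rings outside the scope of \cite[Theorem 5.2]{ferraro}, we verify an example. It is a connected sum, in the sense of \cite{AAM}, of two complete intersections. The argument follows the theory of inert elements of Halperin and Lemaire \cite{HL}.

\begin{example}
Let $k$ be a field, and set
\begin{gather*}
P=k[x_1,x_2,x_3,y_1,y_2,y_3]/(x_i^2,\,y_i^2,\,x_iy_j\mid1\leq i,j\leq3),\\
R=P/(x_1x_2x_3-y_1y_2y_3).
\end{gather*}
The ring $R$ has Hilbert function $(1,6,6,1)$ and the pairing $R_1\times R_2\to R_3$ is perfect, so $R$ is Gorenstein of codimension six. We show that $\depth\me=1$.

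Compute $\me$ and $\ma=\ext_P(k,k)$ from the cobar constructions $C_R\subseteq C_P$, which are tensor algebras on the $k$-duals of the maximal ideals. The algebra $C_P$ is obtained from $C_R$ by freely adjoining one generator $t$, of internal degree three, and $\partial(t)$ lies in $C_R$. Let $\theta\in\me^2$ be its class. The ring $P$ is Koszul by \cite{froberg} and agrees with $R$ in degrees at most two, so the diagonal subalgebra of $\me$ maps isomorphically onto $\ma$. Writing $\sqcup$ for the free product of algebras, we get a homomorphism
\[
f\colon\md=\ma\sqcup k\langle\Theta\rangle\lra\me\quad\text{with}\quad f(\Theta)=\theta.
\]
Its composition with $\me\to\ma$ is the projection with kernel $(\Theta)$.

We claim that $f$ is bijective. Assume that this is so in internal degrees less than $n$, and work in internal degree $n$. Filtering $C_P$ by the number of factors $t$ gives a spectral sequence converging to $\ma$, whose first page is $\me\sqcup k\langle t\rangle$ with differential $t\mapsto\theta$. It receives a morphism from the complex $\md\sqcup k\langle t\rangle$ with differential $t\mapsto\Theta$, whose homology is $\ma$, located in column zero. By induction this morphism is bijective in the columns $p\geq1$. The second page therefore vanishes for $p\geq2$, and is isomorphic to $\Ker f$ for $p=1$ and to $\me/f((\Theta))$ for $p=0$. The spectral sequence stops there, so in internal degree $n$ we obtain
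\[
\rank_k\ma=\rank_k\Ker f+\rank_k\ma+\rank_k\Coker f.
\]
This proves the claim.

Consequently $\me^{\geq1}=\me\ma^{\geq1}\oplus\me\theta$, and the left module $\me\theta$ is free on $\theta$. Projection onto this summand gives a nonzero left linear map $\me^{\geq1}\to\me$ of degree $-2$. It cannot extend to $\me$, so $\ext^1_\me(k,\me)\neq0$.
\end{example}

\section{Rings defined by flag complexes}
In this section we show that the ideal $\mt$ can have many nonzero products, even when $\depth\me\geq2$. The choice of rings is suggested by the cohomology of right-angled Artin groups with group ring coefficients, computed by Jensen and Meier \cite{JM}.

Let $k$ be a field and $\Delta$ a connected simplicial complex on the vertices $1,\dots,e$, with $e\geq2$. Assume that $\Delta$ is \emph{flag}, which means that its minimal nonfaces have two elements. Set
\[
R=k[x_1,\dots,x_e]\big/\big((x_1^2,\dots,x_e^2)+(x_vx_w\mid\{v,w\}\notin\Delta)\big).
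\]
This is a $\BZ^e$-graded Artinian local ring, with basis the monomials $x_\tau=\prod_{v\in\tau}x_v$ for $\tau\in\Delta$, the empty face included. It is Koszul by \cite{froberg}. Hence the resolution $F$ is linear,
\[
\me=k\langle y_1,\dots,y_e\rangle\big/(y_vy_w+y_wy_v\mid\{v,w\}\text{ is an edge of }\Delta),
\]
and for each graded module $M$ the complex $\Hom_R(F,M)$ is isomorphic to $M\otimes_k\me$, with differential given by multiplication by $\sum_vx_v\otimes y_v$; see \cite{priddy}. The multidegree of $y_v$ is opposite to that of $x_v$. A subscript $\mathbf0$ denotes the component of multidegree zero.

\begin{lemma}\label{simplicial}
For a subcomplex $\Gamma$ of $\Delta$ set $R_\Gamma=R/(x_\tau\mid\tau\notin\Gamma)$. Then
\[
\ext^{i+1}_R(k,R_\Gamma)_{\mathbf0}\cong\widetilde{\HH}{}^i(\Gamma;k)\quad\text{for all }i.
\]
\end{lemma}

\begin{proof}
The complex $(R_\Gamma\otimes_k\me)_{\mathbf0}$ has a basis $\{x_\tau\otimes y_\tau\}_{\tau\in\Gamma}$, where $y_\tau$ is the product of the $y_v$ with $v\in\tau$, in increasing order. The variables indexed by a face anticommute, so this is the augmented simplicial cochain complex of $\Gamma$, shifted by one.
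\end{proof}

\begin{theorem}\label{flag}
The ring $R$ satisfies $\depth\me\geq2$, and there is an injective morphism of graded algebras $\rho\colon\HH^*(\Delta;k)\to\ms$ that maps $\HH^{\geq1}(\Delta;k)$ into $\mt$.
\end{theorem}

\begin{proof}
For the assertion on depth we must show that each map $\varphi\colon\me^{\geq1}\to\me$ of left $\me$-modules is right multiplication by an element of $\me$. Let $\{v,w\}$ be an edge. Setting the other variables to zero shows that the subalgebra generated by $y_v$ and $y_w$ is the skew polynomial ring $k\langle y_v,y_w\rangle/(y_vy_w+y_wy_v)$. It is generated by elements of $\pi$, so $\me$ is free over it. Hence left multiplication by $y_v$ is injective on $\me$, and the solutions in $\me$ of the equation $y_wp+y_vq=0$ are the pairs $(p,q)=(y_vb,y_wb)$. In particular, $\varphi(y_v)=y_vb$ and $\varphi(y_w)=y_wb$ for some $b\in\me$, and either equality determines $b$. Since $\Delta$ is connected, the same $b$ serves for all edges, as required.

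Next we construct $\rho$. For a subcomplex $\Gamma$ of $\Delta$, let $C(\Gamma)$ be the DG algebra of simplicial cochains with coefficients in $k$, with the cup product given by the order of the vertices. For $\tau\in\Delta$ set $\st\tau=\{\sigma\mid\sigma\cup\tau\in\Delta\}$. This complex is $\Delta$ if $\tau=\varnothing$ and is a cone otherwise, and it decreases as $\tau$ increases. Restriction of cochains therefore makes
\[
A=\bigoplus_{\tau\in\Delta}C(\st\tau)\,x_\tau
\]
a quotient of the DG $R$-algebra $C(\Delta)\otimes_kR$. The summands with $\tau\neq\varnothing$ form a DG ideal $A_+$. Set $A'=k\cdot1\oplus A_+$. As cones are contractible, the natural maps $\fm\to A_+$ and $R\to A'$ are quasi-isomorphisms. Left multiplication by $C(\Delta)$ on $A_+$ thus induces a morphism of graded algebras
\[
\HH^*(\Delta;k)\lra\ext_R(\fm,\fm)_{\mathbf0}.
\]
The complex $F_{\geq1}$ is a shifted resolution of $\fm$, so $\ext_R(\fm,\fm)\cong\HH(\End_R(F_{\geq1}))$. Extending maps by zero on $F_0$ gives a morphism from this algebra to $\ms$. Let $\rho$ be the composition.

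Let $c\in C^i(\Delta)$ be a cocycle with $i\geq1$ and $[c]\neq0$, and let $\alpha$ be a chain endomorphism of $F_{\geq1}$, of multidegree zero, that represents multiplication by $c$. Because $F$ is linear, the entries of $\alpha$ are forms of degree $i$. Lemma \ref{torsion} shows that $\rho[c]\in\mt$.

It remains to prove that $\rho[c]\neq0$. When $\alpha$ is extended by zero, the only nonzero component of $\delta(\alpha)$ is $\partial_1\alpha\colon F_{i+1}\to R$. So $\eth\rho[c]$ lies in $\mv\subseteq\mb$, and up to sign it is the composition
\[
\nu\colon k\lra\Sigma\fm\xra{\ c\ }\Sigma^{i+1}\fm\lra\Sigma^{i+1}R
\]
in the derived category of $\BZ^e$-graded $R$-modules. Here the outer maps come from the exact sequence $0\to\fm\to R\to k\to0$. The rule $r\mapsto cr$ maps this sequence to the $i$th shift of the exact sequence $0\to A'\to A\to A/A'\to0$. Thus, up to sign, $\nu$ is also the composition
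\[
k\xra{\ \bar c\ }\Sigma^i(A/A')\lra\Sigma^{i+1}A'\simeq\Sigma^{i+1}R.
\]
The morphism $\bar c$ is nonzero, as it sends $1$ to $[c]\in\HH^i(A/A')=\HH^i(\Delta;k)$. If $\nu$ were zero, then $\bar c$ would factor through $\Sigma^iA$. However, $A$ is a bounded complex, and its component of degree $p\geq0$ is the $R$-module $\bigoplus_{\dim\sigma=p}R_{\st\sigma}$. Each $\st\sigma$ in this sum is a cone, so Lemma \ref{simplicial} gives $\ext_R(k,A)_{\mathbf0}=0$. Therefore $\nu\neq0$, and $\rho$ is injective.
\end{proof}

Barycentric subdivisions are flag, so the cohomology ring of every finite connected simplicial complex occurs in the theorem.

\begin{corollary}
For every field $k$ and every $n\geq2$ there is an Artinian Koszul $k$-algebra with $\depth\me\geq2$, $\ms=\me\oplus\mt$ and $\mt^n\neq0$. Its stable cohomology algebra is not a trivial extension of $\me$ by any bimodule.
\end{corollary}

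\begin{proof}
Take for $\Delta$ a flag triangulation of the $n$-dimensional torus. Some product of $n$ classes in $\HH^1(\Delta;k)$ is nonzero. Now apply Theorem \ref{flag}, \ref{depthtwo} and Proposition \ref{canonical}.
\end{proof}

\end{document}
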